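\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\td}{trdeg}
\numberwithin{equation}{section}

\begin{document}
\title{The number of indecomposable involutive solutions of the Yang-Baxter equation with abelian permutation group}
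\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(n)$ be the number of indecomposable involutive solutions of the Yang-Baxter equation with $n$ elements and abelian permutation group, with no restriction on the multipermutational level. We prove that $N(p^k)=p^{k-\Theta(k^{2/3})}$ uniformly in the prime $p$, and that $N(p^k)=p^{k-(3/2+o(1))k^{2/3}}$ when $p$ is large in terms of $k$. We deduce an asymptotic formula for $\sum_{n\le y}N(n)$. We also give, for every size and every level, an exact count of these solutions weighted by their automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation originates in mathematical physics, and Drinfeld \cite{Dr} proposed to study those of its solutions that come from maps of sets. Such a \emph{set-theoretic solution} is a set $X$ with a map $r(a,b)=(\sigma_a(b),\tau_b(a))$ on $X^2$ such that
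\[(id\times r)(r\times id)(id\times r)=(r\times id)(id\times r)(r\times id).\]
It is \emph{non-degenerate} if all $\sigma_a$ and $\tau_b$ are permutations, and \emph{involutive} if $r^2=id$.

\begin{convention}
The word \emph{solution} will mean a non-degenerate involutive set-theoretic solution. The constants implied by $O(\cdot)$ are absolute; in particular, they do not depend on the prime $p$.
\end{convention}

The maps $\sigma_a$ generate the \emph{permutation group} $\G(X)$, and $X$ is \emph{indecomposable} when this group is transitive. Identifying $a$ with $b$ whenever $\sigma_a=\sigma_b$ gives a new solution $\Ret(X)$, see \cite{ESS}. If $|\Ret^m(X)|=1$ for some $m$, then $X$ is a \emph{multipermutation solution} and the least such $m$ is its \emph{level}. We write $N(n)$ for the number of isomorphism classes of indecomposable solutions of size $n$ with abelian permutation group.

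Let us recall what is known about these solutions. Castelli, Pinto and Rump \cite{CPR} classified those of size $pq$. Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ} classified the finite ones of level at most $2$ and showed that there are $\sum_{d^2\mid n}d$ of size $n$; later they treated cyclic permutation groups \cite{JPZ2}. The closest work to ours is that of Castelli and Trappeniers \cite{CT}. They obtained all the finite solutions, of any level, from certain matrices. Different matrices may give isomorphic solutions, and they counted the isomorphism classes for levels $2$ and $3$. For related classifications allowing non-abelian groups, see \cite{JP,DW}.

Our aim is to count the solutions with no hypothesis on the level. The function $N$ is multiplicative, and we prove that for every prime $p$
\[k-\tfrac32k^{2/3}-O(k^{1/2})\ \le\ \log_pN(p^k)\ \le\ k-\tfrac38k^{2/3}+O(k^{7/12}).\]
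For level at most $2$ the corresponding exponent is only $k/2+O(1)$. Moreover, the constant $\frac32$ is optimal: if $p$ is large in terms of $k$, then
\[\log_pN(p^k)=k-\tfrac32k^{2/3}+O(k^{11/18}).\]
We also show that $\sum_{n\le y}N(n)\sim c\,y\log y$ for a constant $c>0$.

Section \ref{s:pre} lists the results that we quote. In Section \ref{s:con} we identify the solutions with orbits of a substitution group on ideals of $\Z[[x]]$. Section \ref{s:count} contains the weighted count and the lower bound. Section \ref{s:arc} provides an estimate needed for both upper bounds, which are proved in Sections \ref{s:all} and \ref{s:large}. In Section \ref{s:main} we state the main result (Main Theorem \ref{main}), derive the average order and say what remains open.

\section{Preliminaries}\label{s:pre}

\begin{theorem}[\cite{R05}]\label{cyc}
Permutations $\sigma_a$, $a\in X$, of a set $X$ define a solution if and only if $\sigma_a\sigma_{\sigma_a^{-1}(b)}$ is symmetric in $a,b$ and the map $a\mapsto\sigma_a^{-1}(a)$ is bijective.
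\end{theorem}

\begin{theorem}[\cite{R07,CJO}]\label{brace}
For a solution $X$, the set $\G(X)$ has a unique abelian group operation $+$ for which it is generated by the $\sigma_a$ and $g+\sigma_{g(a)}=g\sigma_a$ for all $g,a$. If the permutation group is abelian, then $+$ and $g*h=gh-g-h$ make it a commutative Jacobson radical ring.
\end{theorem}

We write $\ell$ for the length of a module, $M[f]$ for the kernel of $f$ on $M$, and $(I:f)=\{g: fg\in I\}$. If $M$ has finite length, then $\ell(M[f])=\ell(M/fM)$ and $\ell(M/fgM)\le\ell(M/fM)+\ell(M/gM)$. The \emph{colength} of an ideal $I\subseteq R$ is $\ell(R/I)$. The number of partitions of $k$ is $P(k)\le e^{3\sqrt k}$.

\begin{theorem}\label{alg}
Let $R=L[[t,x]]$, where $L$ is an algebraically closed field.
\begin{enumerate}
\item If $E$ is a module of finite length, then $\ell(R/\ann E)\le\ell(E)$.
\item If $I$ and $J$ are ideals of colengths $k$ and $c$, then some $0\neq f\in J$ satisfies $\ell(R/(I,f))\le2\sqrt{kc}$.
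\end{enumerate}
\end{theorem}

Part (1) is Gerstenhaber's theorem on two commuting matrices \cite{G}. For (2), general elements of $I$ and $J$ generate an ideal whose colength is the mixed multiplicity $e(I|J)$. One then combines Teissier's inequality $e(I|J)^2\le e(I)e(J)$ \cite[Chapter 17]{HS} with Lech's inequality $e(I)\le2\ell(R/I)$ \cite{Le}.

\begin{theorem}[Transfer principle, \cite{CL}]\label{transfer}
A first-order formula in the language of valued fields defines subsets of $\Z_p^n$ and of $\F_p[[t]]^n$ with the same Haar measure, for all sufficiently large $p$.
\end{theorem}

\section{A construction of solutions}\label{s:con}

This section is essentially a reformulation of \cite{BCJ,CT} in terms of ideals. We include the short proofs.

Let $I$ be an ideal of $\Z[[x]]$ containing a power of $x$; every ideal of finite index is of this kind. Consider the nilpotent ring $A=x\Z[[x]]/xI$ and put
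\begin{equation}\label{sol}
X(I)=1+A,\qquad \sigma_v(w)=(1+xv)w.
\end{equation}
Let $\Gamma$ be the group of substitutions $x\mapsto x+\delta$, where $\delta$ is a power series divisible by $x^2$. We use the same letter for other coefficient rings.

\begin{theorem}\label{rep}
\begin{enumerate}
\item $X(I)$ is an indecomposable solution of size $[\Z[[x]]:I]$ with abelian permutation group. Its level is the least $m$ with $x^m\in I$.
\item Every indecomposable solution with abelian permutation group which is finite, or more generally multipermutation, is isomorphic to some $X(I)$.
\item $X(I)\cong X(J)$ if and only if $I$ and $J$ lie in the same $\Gamma$-orbit. If $X=X(I)$ is finite, this orbit has $|X|/|\Aut X|$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The permutation $\sigma_v\sigma_{\sigma_v^{-1}(w)}$ is multiplication by $1+xv+xw$, and $v\mapsto v/(1+xv)$ has the inverse $v\mapsto v/(1-xv)$. So Theorem \ref{cyc} applies. Regard $\G(X(I))$ as a subgroup of $1+A$. For $g\in1+A$ we have $g\sigma_{g^{-1}w}=g+xw$, so this subgroup is stable under adding and subtracting the elements $xw$. These span $A$. Hence the subgroup is $1+A$, and the ring of Theorem \ref{brace} is $A$. Finally, $\sigma_v=\sigma_w$ means $v-w\in x(I:x)$, so $\Ret X(I)\cong X((I:x))$. This gives the level.

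(2) Let $A$ be the ring of Theorem \ref{brace}, choose $e\in X$ and put $u=\sigma_e$. A transitive abelian group is regular, so $g(e)\mapsto1+g$ identifies $X$ with $1+A$. Since $\sigma_{g(e)}=u+g*u$, the solution becomes $\sigma_v(w)=(1+uv)w$, and $A=\Z u+Au$. The retraction is therefore given by the same formula on $A/\ann A$. Thus $X$ is multipermutation exactly when $A$ is nilpotent, which holds for every finite radical ring. In that case $A=u\Z[u]$, and $(X,e)\cong(X(I),1)$ for $I=I(X,e):=\{f: uf(u)=0\}$.

(3) By the above, $I(X,e)$ is a complete invariant of the pair $(X,e)$. In $X(I)$ the base point $w$ gives $u=xw$. So $I(X(I),w)$ is the preimage of $I$ under $x\mapsto xw$, and these ideals form the $\Gamma$-orbit of $I$. They correspond bijectively to the orbits of $\Aut X$ on $X$. An automorphism fixing $e$ induces a ring automorphism fixing the generator $u$, and so it is trivial. Hence $\Aut X$ acts freely.
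\end{proof}

By the Chinese remainder theorem $N$ is multiplicative, and \emph{$N(p^k)$ is the number of $\Gamma$-orbits on the ideals of colength $k$ in $\Z_p[[x]]$.}

\section{A weighted count and a lower bound}\label{s:count}

Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $t$ and residue field $\F_q$. Put $R=\mathcal O[[x]]$ and $\m=(t,x)$, and let $\ord$ denote the $\m$-adic order. The \emph{type} of an ideal $I$ of colength $k$ is the partition $\lambda$ of $k$ such that the constant terms of the elements of $(I:x^{i-1})$ form the ideal $t^{\lambda_i}\mathcal O$. Equivalently, $\lambda_i$ is the length of $x^{i-1}(R/I)/x^i(R/I)$. The next lemma is a counting version of the cell decomposition of \cite{ES}.

\begin{lemma}\label{step}
\begin{enumerate}
\item If $\lambda_1(I)=\dots=\lambda_b(I)$, then $I=(f)+x^b(I:x^b)$ for every $f\in I$ whose constant term has valuation $\lambda_1(I)$.
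\item Let $K$ have finite colength and let $l\ge\lambda_1(K)$. The ideals $I$ with $(I:x)=K$ and $\lambda_1(I)=l$ are the ideals $(f)+xK$ with $f\in K$ and $f(0)=t^l$. They correspond bijectively to the classes of such $f$ modulo $xK$, and there are $q^{\lambda_1(K)}$ of them.
\item There are $q^{k-\lambda_1}$ ideals of type $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $I=(f)+x(I:x)$, and we iterate. In (2), let $I=(f)+xK$. If $xg\in rf+xK$, then $r(0)=0$ and so $g\in K$. Thus $I\cap xR=xK$, which shows that $(I:x)=K$ and that $I$ determines $f$ modulo $xK$. The possible $f$ form a coset of $x(K:x)$, and $(K:x)/K=(R/K)[x]$ has length $\lambda_1(K)$. Part (3) follows by induction.
\end{proof}

\begin{theorem}\label{mass}
Let $1\le m\le\infty$, and let $X$ run over the isomorphism classes of finite indecomposable solutions of level at most $m$ with abelian permutation group. Then
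\[\sum_X\frac{|X|}{|\Aut X|}\,|X|^{-s}=\prod_{j=1}^m\zeta(js-j+1).\]
\end{theorem}

\begin{proof}
By Theorem \ref{rep}, the left side enumerates the ideals of finite index containing $x^m$ (all of them if $m=\infty$). By Lemma \ref{step} its Euler factor is $\sum_\lambda p^{|\lambda|-\lambda_1-|\lambda|s}$, over partitions with at most $m$ parts. Each column of length $j$ in $\lambda$ contributes a factor $p^{j-1-js}$.
\end{proof}

As a count of ideals, this product is due to Lustig \cite{Lu} and Rossmann \cite{Ro}.

\begin{example}\label{ex2}
The group $\Gamma$ acts trivially modulo $x^2$. So the solutions of level at most $2$ are enumerated by $\zeta(s)\zeta(2s-1)$, which is the formula of \cite{JPZ}.
\end{example}

\begin{example}\label{ex1}
Let $k\ge3$. The ideals of type $(1,\dots,1)$ in $\Z_p[[x]]$ are $(x^k,\,p-c_1x-\dots-c_{k-1}x^{k-1})$ with $0\le c_i<p$. Those with $c_1\ne0$ have quotient $\Z/p^k\Z$, so they are the ideals $(p^k,x-r)$ with $r$ of valuation $1$. Since $\Gamma$ replaces $r$ by any $r'\equiv r\pmod{p^2}$, they form $p-1$ orbits. Every other type has at most $p^{k-2}$ ideals. Hence $N(p^k)\le(P(k)+1)p^{k-2}$.
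\end{example}

We now construct many ideals with small orbits. They lie between two nearby powers of $\m$, and the count is modelled on the Hilbert function strata of \cite{Ia}.

\begin{proposition}\label{lower}
For every prime $p$ we have $\log_pN(p^k)\ge k-\frac32k^{2/3}-O(k^{1/2})$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Put $J=\lceil k^{1/3}\rceil$, and let $d\le\sqrt{2k}$ be the largest integer for which the numbers
\[1,2,\dots,d\qquad\text{and}\qquad\lceil sd/(J+1)\rceil\quad(1\le s\le J)\]
have sum at most $k$. The deficit is less than $d+1+J\le2d$, so by adding at most two numbers from $\{1,\dots,d\}$ we reach the sum $k$. Sort the list as $l_1\le\dots\le l_m$, where $m\le d+J+2$, and put $l_0=0$. Call $i$ \emph{rising} if $l_i=l_{i-1}+1$, and \emph{flat} if $l_i=l_{i-1}$. There are $d$ rising indices, and each run of consecutive ones has length $e\le d/(J+1)+1$.

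In $R=\Z_p[[x]]$ consider the chains
\[K_0=R,\qquad K_i=(f_i)+xK_{i-1},\qquad f_i\in K_{i-1}\cap\m^{l_i},\quad f_i(0)=p^{l_i}.\]
One admissible choice is $f_i=p^{l_i-l_{i-1}}f_{i-1}$, with $f_0=1$. By induction $\m^i\subseteq K_i\subseteq\m^{l_i}$; for the first inclusion note that $\m^i=(p^{i-l_i}f_i)+x\m^{i-1}$. By Lemma \ref{step}, the ideal $K_m$ has colength $k$ and determines the chain. Given $K=K_{i-1}$, the number of choices for $K_i$ is the order of $((K:x)\cap\m^{l_i-1})/K$.

If $i$ is flat, then $(K:x)\subseteq\m^{l_i-1}$ and there are $p^{l_{i-1}}$ choices. Put $g_i=\ell(K_i/(K_i\cap\m^{l_i+1}))$. If $i$ is rising, multiplication by $x$ embeds $(K:x)/((K:x)\cap\m^{l_i-1})$ in $K/(K\cap\m^{l_i})$, so there are at least $p^{l_{i-1}-g_{i-1}}$ choices. Now $g_0=1$, $g_i=1$ for flat $i$, and $g_i\le g_{i-1}+1$ for rising $i$. Summing over the runs, the number of ideals $K_m$ is at least $p$ to the power
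\[k-d-\sum\frac{e(e+1)}2\ \ge\ k-d-\frac d2\Big(\frac d{J+1}+2\Big)\ \ge\ k-\frac kJ-2d.\]
Since $\m^m\subseteq K_m\subseteq\m^d$, the image of $K_m$ under $x\mapsto x+\delta$ depends only on $\delta\in x^2R$ modulo $\m^{m-d+1}$. So each orbit has at most $p^{(J+2)^2/2}$ elements. Finally, $k/J+(J+2)^2/2=\frac32k^{2/3}+O(k^{1/3})$.
\end{proof}

\section{Ideals along an arc}\label{s:arc}

The definitions in this section do not need the residue field to be finite. An ideal $I$ of finite colength has a resolution $0\to R^B\to R^{B+1}\to I\to0$. Let $\Phi$ be its matrix, whose $B$ rows are the relations. Let $\Fit_j$ be the ideal of $(B-j)$-minors of $\Phi$. Then $\Fit_0=I$ by the Hilbert--Burch theorem, and $\Fit_j=R$ for $j\ge B$. We shall use the module
\begin{equation}\label{T}
T=T(I)=\Hom_R(I,R/I)\cong\Ext^1_R(I,I)=\Mat_{B,B+1}(R)/(\Mat_B(R)\Phi+\Phi\Mat_{B+1}(R)).
\end{equation}
The isomorphism holds because $\Hom(I,I)=\Hom(I,R)=R$, and because the image of $\Ext^1(I,I)$ in $\Ext^1(I,R)=\Ext^2(R/I,R)$ is $I\cdot\Ext^2(R/I,R)=0$.

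An \emph{arc} is a local homomorphism $\xi\colon R\to O$ to a discrete valuation ring, with $\xi(\m)\ne0$. Let $v$ be the valuation of $O$, in any normalization, and give $O/(a)$ the length $v(a)$. Put $v_\xi=v\circ\xi$ and $\kappa_\xi=v_\xi(\m)$, where the value of an ideal is the least value of its elements. Then
\[I\otimes_RO\cong O\oplus M_\xi,\qquad M_\xi=\bigoplus_iO/(a_i),\qquad\mu_i=v(a_i),\quad\mu_1\ge\mu_2\ge\cdots.\]
We call $\mu_i$ the \emph{$i$-th invariant} of $M_\xi$. We have $v_\xi(\Fit_j)=\sum_{i>j}\mu_i$, and we define
\[C_\xi(I)=\sum_{j\ge0}v_\xi(\Fit_j)=\sum_ii\mu_i.\]
Putting $\xi(\Phi)$ in Smith form in \eqref{T} gives
\begin{equation}\label{TO}
T\otimes_RO\cong M_\xi\oplus(M_\xi\otimes_OM_\xi),\quad\text{a module of length }2C_\xi(I).
\end{equation}

\begin{lemma}\label{moment}
Let the residue field of $R$ be $\F_q$. For every arc $\xi$ and $0<\theta<1$,
\[\sum_{\ell(R/I)=k}q^{\theta C_\xi(I)/\kappa_\xi}\le q^k\exp O\big(\sqrt k/(1-\theta)\big).\]
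\end{lemma}

\begin{proof}
Write $\kappa=\kappa_\xi$. Fix positive integers $b_1,\dots,b_B$. Let $K_0=R$ and $K_j=(f_j)+x^{b_j}K_{j-1}$, where $f_j$ is a Haar random element of $K_{j-1}$. Suppose that $I$ has colength $k$ and that the distinct parts of its type, in increasing order, have multiplicities $b_1,\dots,b_B$. Then $B\le\sqrt{2k}$, and by Lemma \ref{step}(1) we have $K_B=I$ with probability at least $(1-1/q)^Bq^{-k}$. At most $P(k)$ sequences $(b_j)$ occur. It is therefore enough to prove, for a single step $K'=(f)+x^bK$, that
\begin{equation}\label{onestep}
\mathbb E\,q^{\theta(C_\xi(K')-C_\xi(K))/\kappa}\le\prod_{i\ge1}(1-2^{-(1-\theta)i})^{-1}=\exp O(1/(1-\theta)).
\end{equation}

Let $K$ have generators $g_0,\dots,g_r$ and an $r\times(r+1)$ relation matrix $\Phi$. Write $f=\sum c_ig_i$ with $c\in R^{r+1}$ Haar random. Almost surely $x\nmid f$, and then the generators $x^bg_0,\dots,x^bg_r,f$ of $K'$ have the relation matrix
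\[\begin{pmatrix}\Phi&0\\c&-x^b\end{pmatrix}.\]
Bring $\xi(\Phi)$ to Smith form, with column $0$ zero and $a_i$ in position $(i,i)$. This replaces $\xi(c)$ by $\tilde c=\xi(c)U$, where $U\in\mathrm{GL}_{r+1}(O)$ does not depend on $c$. For $l\le j\le r$, take the minor with rows $j+1,\dots,r+1$ and columns $l,j+1,\dots,r$. It shows that $v_\xi(\Fit_j(K'))\le v_\xi(\Fit_j(K))+v(\tilde c_l)$. Hence
\[\frac{C_\xi(K')-C_\xi(K)}\kappa\le\sum_{j=0}^rn_j,\qquad n_j=\Big\lceil\min_{l\le j}v(\tilde c_l)/\kappa\Big\rceil .\]

For a partition $\nu=(\nu_0,\dots,\nu_r)$, the inequalities $n_j\ge\nu_j$ force $c$ into the subgroup $\mathcal L$ defined by $v(\tilde c_j)>(\nu_j-1)\kappa$ for all $j$. We claim that $\mathcal L$ has index at least $q^{|\nu|}$. Choose $y\in\{t,x\}$ with $v_\xi(y)=\kappa$. For $i\ge0$ let $J_i=\{j:\nu_j>i\}$, and choose a set $L_i$ of rows such that the $L_i\times J_i$ submatrix of $U$ is invertible. Consider the $q^{|\nu|}$ vectors $\sum_iy^iw_i$, where $w_i$ is supported on $L_i$ and has entries in a fixed set of representatives of $\F_q$. If two of them first differ at the index $i$, then their difference $c$ has $v(\tilde c_j)=i\kappa\le(\nu_j-1)\kappa$ for some $j\in J_i$. So they are distinct modulo $\mathcal L$, as claimed.

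Thus the $n_j$ are almost surely finite, and the expectation in \eqref{onestep} is at most $\sum_\nu q^{-(1-\theta)|\nu|}$. This proves \eqref{onestep}.
\end{proof}

An ideal $I$ of finite colength in $L[[t,x]]$ is an $L$-point of a punctual Hilbert scheme. For a subfield $L_1\subseteq L$, let $\td(I/L_1)$ be the transcendence degree of this point over $L_1$.

\begin{cor}\label{dim}
Let $L_1\subseteq L$ be algebraically closed fields of characteristic $0$, and let $I\subseteq L[[t,x]]$ have colength $k$. For every arc $\xi$ given by power series $t(s),x(s)\in L_1[[s]]$,
\[C_\xi(I)\le\kappa_\xi\,(k-\td(I/L_1)).\]
In particular, $\td(I/L_1)\le k$.
\end{cor}

\begin{proof}
The ideals of colength $k$ with $C_\xi\ge\kappa_\xi y$ form a constructible set over $L_1$, say of dimension $D$. It depends only on a finite truncation of $\xi$, because $\mu_1\le k\kappa_\xi$. Spread it out over a finitely generated ring and specialize to a finite field, preserving $D$ and $\kappa_\xi$. By Lemma \ref{moment} for $\F_q[[t,x]]$, its number of points over each finite extension $\F_q$ is at most $q^{k-\theta y}$ times a constant independent of $q$. The Lang--Weil estimate gives $D\le k-\theta y$. Now let $\theta\to1$.
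\end{proof}

\section{An upper bound for all primes}\label{s:all}

In this section $R=\Z_p[[x]]$. We estimate how many ideals a substitution can fix. For $n\ge1$ put
\[U_n=I/(I\cap x^nR),\qquad V_n=(I+x^nR)/I,\qquad H_n=H_n(I)=\Hom_R(U_n,V_n)\subseteq T(I).\]

\begin{lemma}\label{fix}
Let $\gamma\in\Gamma$ and $\delta=\gamma(x)-x$. Among the ideals of colength $k$ with $\ell(\delta H_n)\ge s$, the proportion fixed by $\gamma$ is at most $p^{-s/2}$.
\end{lemma}

\begin{proof}
Group the ideals according to $I_-=I\cap x^nR$ and $I_+=I+x^nR$. The members of a class correspond to the splittings of
\[0\to x^nR/I_-\to I_+/I_-\to I_+/x^nR\to0.\]
So they form a torsor under $H=\Hom(I_+/x^nR,\,x^nR/I_-)$, and each of them has $H_n\cong H$. Suppose that $\gamma$ fixes a member. Then $\gamma$ acts semilinearly on $H$, and the fixed members form a torsor under the subgroup $H^\gamma$ of invariants. If both $\varphi$ and $x\varphi$ are invariant, then $x\varphi=(x+\delta)\varphi$, so $\delta\varphi=0$. Therefore $|\delta H|=[H:H[\delta]]\le[H:H^\gamma]^2$.
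\end{proof}

\begin{lemma}\label{big}
If $I$ has colength $k$ and type $\lambda$, then $\ell(H_1+H_2+H_4+H_8+\cdots)\ge(k-\lambda_1)/4$.
\end{lemma}

\begin{proof}
The ideals $I\cap x^iR$ give a filtration of $U_n$ with $n$ factors isomorphic to $R/(x)$. So $U_n$ has a $\Z_p$-basis $u_0,\dots,u_{n-1}$ with $xu_i=\sum_{j>i}c_{ij}u_j$, and $H_n$ is the kernel of the map $(v_i)\mapsto(xv_i-\sum_{j>i}c_{ij}v_j)$ on $V_n^n$. This map sends $\bigoplus x^iV_n$ into $\bigoplus x^{i+1}V_n$. Hence
\[\ell(H_n)\ge\lambda_{n+1}+\dots+\lambda_{2n}.\]
All elements of $H_{n/4}+H_{n/16}+\cdots$ vanish on $I\cap x^{n/4}R$. So this sum meets $H_n$ inside $\Hom(U_{n/4},V_n)$, whose length is at most
\[\tfrac n4\,\ell(V_n[x])=\tfrac n4\lambda_{n+1}\le\tfrac12(\lambda_{n/2+1}+\dots+\lambda_n).\]
Summing over the powers of $2$, we find that the lengths of $H_1+H_4+\cdots$ and $H_2+H_8+\cdots$ add up to at least $(k-\lambda_1)/2$.
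\end{proof}

\begin{proposition}\label{upper}
For every prime $p$ we have $\log_pN(p^k)\le k-\frac38k^{2/3}+O(k^{7/12})$.
\end{proposition}

\begin{proof}
Let $k$ be large and put $\theta=1-k^{-1/12}$. By Burnside's lemma, $N(p^k)$ is the mean of the number $F(\delta)$ of ideals of colength $k$ fixed by $x\mapsto x+\delta$, for Haar random $\delta\in x^2R$.

Fix $\delta\neq0$ of order $h$. By Weierstrass preparation, $\delta$ is a unit times $p^a\prod(x-\alpha_i)$, where the $\alpha_i$ lie in the maximal ideal of the ring of integers $O$ of a finite extension of $\mathbb Q_p$. Consider the arcs $x\mapsto\alpha_i$, with $v(p)=1$, together with $a$ copies of the arc $R\to\F_p[[x]]$, with $v(x)=1$. For this list of arcs,
\[\sum_\xi\kappa_\xi=h,\qquad\ell(T/\delta T)\le2\sum_\xi C_\xi(I).\]
The equality holds because $\ord$ extends to the valuation $\sum c_ix^i\mapsto\min(v(c_i)+i)$ of $O[[x]]$. The inequality follows from \eqref{TO} after extending scalars to $O$. So $\ell(T[\delta])/2h$ is at most a convex combination of the numbers $C_\xi(I)/\kappa_\xi$, and Lemma \ref{moment} gives
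\begin{equation}\label{mom2}
\sum_{\ell(R/I)=k}p^{\theta\ell(T(I)[\delta])/2h}\le p^{k+O(k^{7/12})}.
\end{equation}

By Lemma \ref{step}, at most $P(k)p^{k-k^{2/3}}$ ideals have $\lambda_1\ge k^{2/3}$. For each power of two $n\le k$, Lemma \ref{fix} gives the same bound for the fixed ideals with $\ell(\delta H_n)\ge2k^{2/3}$. For $n>k$ we have $H_n=0$. For every remaining fixed ideal, the sum $S$ in Lemma \ref{big} satisfies
\[\ell(T[\delta])\ge\ell(S)-\ell(\delta S)\ge k/4-O(k^{2/3}\log k).\]
By \eqref{mom2} there is thus $k'=k-O(k^{11/12})$, depending only on $k$, such that
\[F(\delta)\le p^{k+O(k^{7/12})}\big(p^{-k^{2/3}}+p^{-k'/8h}\big).\]
The probability that $\ord\delta\ge h$ is $p^{-(h-1)(h-2)/2}$. For $h\ge2k^{1/3}$ the trivial bound $F(\delta)\le P(k)p^k$ therefore suffices. For smaller $h$ we use $h^2/2+k'/8h\ge\frac38k'^{2/3}$.
\end{proof}

\section{Large primes}\label{s:large}

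For large $p$ the count is governed by a dimension, and tangent spaces become available. We exploit the classical fact that the punctual Hilbert scheme of the plane is isotropic for a symplectic form, see \cite{Na}.

\begin{proposition}\label{sharp}
For every $k$ there is $p_0(k)$ such that $\log_pN(p^k)\le k-\frac32k^{2/3}+O(k^{11/18})$ for all primes $p\ge p_0(k)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Put $\Lambda=k^{2/3}$.

\emph{Step 1: reduction to a generic point.}
The group $\Gamma$ acts on the ideals of colength $k$ through a quotient parametrized by $\delta\in W=x^2R/(x^2R\cap\m^{k+3})$. The number of orbits is the number of pairs $(I,\gamma)$, with $\gamma$ in this quotient and $\gamma(I)=I$, divided by $|W|$. Represent $I$ by a generating $(k+1)$-tuple in $R/\m^{k+3}$. The number of such tuples depends only on $p$, $k$ and the minimal number of generators of $I$, and all our conditions on the tuple and on $\gamma$ are first-order. By Theorem \ref{transfer} we may thus replace $\Z_p$ by $\F_p[[t]]$ for large $p$.

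The pairs are now the $\F_p$-points of a scheme $Y$ of finite type over $\Z$. Hence $\log_pN(p^k)\le\dim Y_\C-\dim W+1$ for large $p$. Write $\dim Y_\C-\dim W=k-\Delta$. We must bound $\Delta$ from below, and may assume $\Delta\le2\Lambda$.

In characteristic $0$ a stabilizer has the same dimension as its Lie algebra. So $Y_\C$ has the same dimension as the variety of pairs $(I,\delta)$ with $\delta\in W$ and $\delta\,\partial_xI\subseteq I$. Let $(I,\delta)$ be the generic point of a component of maximal dimension, and let $L$ be an algebraic closure of its function field. From now on $R=L[[t,x]]$, and $\delta$ is a polynomial, say of order $h$. It is nonzero, since every element of $x^2R\cap\m^k$ satisfies the condition. Put
\[\mathfrak a=\{g\in R: x^2g\,\partial_xI\subseteq I\},\qquad\mathfrak b=x^2\mathfrak a\ni\delta,\qquad c=\ell(R/\mathfrak a).\]
The fibre over $I$ has codimension $c$ in $W$, and the elements of order at least $h$ have codimension $(h-1)(h-2)/2$. Therefore
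\begin{equation}\label{trd}
\td(I/\C)\ge k-\Delta+c,\qquad\td(I/\C(\delta))\ge k-\Delta+\tfrac12(h-1)(h-2).
\end{equation}
By Corollary \ref{dim} we have $c\le2\Lambda$, and $\mathfrak a$ is defined over an algebraically closed field $L_0\subseteq L$ of transcendence degree at most $c$ over $\C$. Hence $\td(I/L_0)\ge k-2\Lambda$.

\emph{Step 2: a large isotropic submodule killed by $\mathfrak b$.}
Choose a basis of $R/I$ in which $t$ and $x$ act by strictly upper triangular matrices $M_t$ and $M_x$. The module $T\cong\Ext^1_R(R/I,R/I)$ has dimension $2k$. It is the middle cohomology of the Koszul complex of $\mathrm{ad}\,M_t,\mathrm{ad}\,M_x$ on $\Mat_k(L)$, and $R$ acts on it by left, or equivalently right, multiplication. This complex is self-dual under the trace form, so
\[\langle(A_1,A_2),(A_1',A_2')\rangle=\mathrm{tr}(A_1A_2'-A_2A_1')\]
is a symplectic form on $T$. It satisfies $\langle r\varphi,\psi\rangle=\langle\varphi,r\psi\rangle$ for $r\in R$.

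Let a derivation $D$ of $L$ over $L_0$ act on coefficients. It gives the element $\varphi_D\colon f\mapsto Df+I$ of $T$. Up to sign, this tangent vector is represented by $(DM_t,DM_x)$ in the Koszul complex and by $D\Phi$ in \eqref{T}. The $\varphi_D$ form a vector space $S_0$ of dimension $\td(I/L_0)\ge k-2\Lambda$. As $DM_t$ and $DM_x$ are strictly upper triangular, $\langle r\varphi_D,\varphi_{D'}\rangle=0$ for all $r\in R$. So $RS_0$ is isotropic and has dimension at most $k$. Consequently $S_1=\{\varphi\in S_0:x\varphi\in S_0\}$ has dimension at least $k-4\Lambda$.

Let $b\in\mathfrak b$ have coefficients in $L_0$. The derivation $\eta=b\,\partial_x$ preserves $I$, so it acts on $T$ by $\eta\cdot\varphi=\eta\circ\varphi-\varphi\circ\eta$. It commutes with every $D$, so it kills $S_0$. Since $\eta\cdot(x\varphi)=b\varphi+x(\eta\cdot\varphi)$, we get $bS_1=0$. Such elements $b$ generate $\mathfrak b$. Putting $S=RS_1$ and $E=S^\perp/S$, we obtain
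\begin{equation}\label{S}
\mathfrak bS=0,\qquad\mathfrak bT\subseteq S^\perp,\qquad\ell(E)\le8\Lambda.
\end{equation}

In particular, $\mathfrak b^2\ann E$ kills $T$. Both $\mathfrak a$ and $\ann E$ have colength $O(\Lambda)$, the latter by Theorem \ref{alg}(1). Choose $d_1\in\mathfrak a$ and $d_2\in\ann E$ by Theorem \ref{alg}(2). Corollary \ref{dim} for the arc $x=0$ gives $\ell(R/(I,x))\le2\Lambda$. Hence $d=x^4d_1^2d_2\ne0$ satisfies
\begin{equation}\label{d}
dT=0,\qquad\ell(R/(I,d))=O(k^{5/6}).
\end{equation}

\emph{Step 3: the invariants along arcs.}
Let $\xi\colon R\to O=L[[s]]$ be the arc $(t(s),x(s))$. By the chain rule,
\[\xi(D\Phi)=D(\xi(\Phi))-D(t(s))\,\xi(\partial_t\Phi)-D(x(s))\,\xi(\partial_x\Phi).\]
Write $\xi(\Phi)=U\Sigma U'$ with $U,U'$ invertible and the nonzero entries of $\Sigma$ powers of $s$. Then $D\Sigma=0$, so $D(\xi(\Phi))=(DU)U^{-1}\xi(\Phi)+\xi(\Phi)U'^{-1}DU'$, which is zero in $T\otimes O$. Thus the image of $S$ in $T\otimes O$ lies in a submodule $Q$ with two generators. By \eqref{S}, the image of $\delta(T\otimes O)$ modulo $Q$ is a subquotient of $E\otimes O$. As $M_\xi$ is a summand of $T\otimes O$ by \eqref{TO}, it follows that
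\begin{equation}\label{mu}
\mu_1\le v_\xi(d),\qquad\mu_{a+2}\le v_\xi(\delta)+\varepsilon_a(\xi)\quad(a\ge1),
\end{equation}
where $\varepsilon_a(\xi)$ is the $a$-th invariant of $E\otimes O$.

Let $\pi\colon Z\to\operatorname{Spec}R$ be a sequence of point blow-ups on which all the ideals $\Fit_j$ become locally principal. For each exceptional curve $F$ put $\mu_i(F)=\ord_F\Fit_{i-1}-\ord_F\Fit_i$. Choose countably many arcs transversal to $F$ at infinitely many distinct points lying on no other exceptional curve. Along these arcs $\mu_i=\mu_i(F)$. For a given $0\ne f\in R$, all but finitely many of them also satisfy $v_\xi(f)=\ord_Ff$.

Put $a=\lceil k^{1/9}\rceil$. For each chosen arc with $\varepsilon=\varepsilon_a(\xi)>0$, fix a surjection $E\otimes O\to(O/s^\varepsilon)^a$. General elements $u_1,\dots,u_a\in E$ map to a basis. Since $L$ is uncountable, we can choose them so that this holds for all these arcs at once. Let $\mathfrak g$ be the ideal generated by the coefficients of all $R$-linear relations among the $u_i$. Then $\varepsilon_a(\xi)\le v_\xi(\mathfrak g)$ for all chosen arcs. Also $\sum Ru_i$ maps onto $(R/\mathfrak g)^a$, so $\ell(R/\mathfrak g)\le8\Lambda/a$.

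Hence $\mathfrak g$ is defined over an algebraically closed field $L_1\subseteq L$ of transcendence degree at most $8\Lambda$ over $\C$. It contains a nonzero $g\in L_1[[t,x]]$ of order at most $4\sqrt{\Lambda/a}$. Applying \eqref{mu} to a chosen arc that avoids the strict transform of $d\delta g$, we get for every $F$
\begin{equation}\label{muF}
\mu_1(F)\le\ord_Fd,\qquad\mu_i(F)\le\ord_F(\delta g)\quad(i\ge a+2).
\end{equation}

\emph{Step 4: a bound for the colength.}
Let $\bar I=H^0(Z,I\mathcal O_Z)$, the set of $f\in R$ with $\ord_Ff\ge\ord_FI$ for all $F$. By \eqref{muF}, $d^{a+1}(\delta g)^j\Fit_j\subseteq\bar I$ for all $j\geq0$.

We claim that $d\bar I\subseteq I$. Since $H^0(\mathcal O_Z)=R$ and $H^1(\mathcal O_Z)=0$, the resolution of $I$ gives $H^0(\pi^*I)=I$. So $\bar I/I$ embeds in $H^1(\mathcal T)$, where $\mathcal T$ is the kernel of $\pi^*I\to I\mathcal O_Z$, that is, the torsion of $\pi^*I$. Locally on $Z$ the matrix $\Phi$ has a Smith form, because its ideals of minors are principal. Thus $\mathcal T$ is killed by any function vanishing to order at least $\mu_1(F)$ along each $F$. This applies to $d$ and proves the claim.

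Put $K=(I:d^{a+2})$. We have shown that $\Fit_j\subseteq(K:(\delta g)^j)$. Filtering $R/K$ by the powers of $\delta g$ gives
\[k=\ell(R/(I,d^{a+2}))+\ell(R/K)\le(a+2)\,\ell(R/(I,d))+\sum_{j\ge0}\ell(R/(\Fit_j,\delta g)).\]
The first term on the right is $O(k^{17/18})$ by \eqref{d}. Now let $\xi$ run over primitive parametrizations of the branches of $\delta g=0$, with multiplicity. The length of $R/(\Fit_j,\delta g)$ is at most the intersection number of $\delta g$ with a general element of $\Fit_j$, which is $\sum_\xi v_\xi(\Fit_j)$. Hence
\[k-O(k^{17/18})\le\sum_\xi C_\xi(I).\]

The numbers $\kappa_\xi$ of the branches of a power series add up to its order. The branches of $g$ are defined over $L_1$, and $\td(I/L_1)\ge k-10\Lambda$. By Corollary \ref{dim} they contribute at most $4\sqrt{\Lambda/a}\cdot10\Lambda=O(k^{17/18})$. The branches of $\delta$ are defined over the algebraic closure of $\C(\delta)$. So Corollary \ref{dim} and \eqref{trd} give
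\[k-O(k^{17/18})\le h\big(\Delta-\tfrac12(h-1)(h-2)\big).\]
The left side is positive and $\Delta\le2\Lambda$, so $h=O(k^{1/3})$. Since $h^2/2+y/h\ge\frac32y^{2/3}$ for $y>0$, we conclude that $\Delta\ge\frac32k^{2/3}-O(k^{11/18})$.
\end{proof}

\section{The number of solutions}\label{s:main}

Propositions \ref{lower}, \ref{upper} and \ref{sharp} together prove our main result.

\begin{mthm}\label{main}
Let $N(n)$ be the number of isomorphism classes of indecomposable solutions of size $n$ with abelian permutation group, of any level. Then $N$ is multiplicative, and for all primes $p$ and all $k\ge1$,
\[k-\tfrac32k^{2/3}-O(k^{1/2})\le\log_pN(p^k)\le k-\tfrac38k^{2/3}+O(k^{7/12}).\]
Moreover, for every $k$ there is $p_0(k)$ such that for all primes $p\ge p_0(k)$,
\[\log_pN(p^k)=k-\tfrac32k^{2/3}+O(k^{11/18}).\]
\end{mthm}

Because the first upper bound holds for all primes, it determines the average order of $N$.

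\begin{cor}
As $y\to\infty$,
\[\sum_{n\le y}N(n)\sim\frac C2\,y\log y,\qquad C=\prod_p\Big(1-\frac1p\Big)^2\sum_{k\ge0}\frac{N(p^k)}{p^k},\]
where $1<C<\infty$. Among these solutions of size at most $y$, the proportion of those of level at most $2$ tends to $1/C$.
\end{cor}

\begin{proof}
For $k$ beyond an absolute constant we have $N(p^k)p^{-k}\le p^{-k^{2/3}/4}$. Together with Example \ref{ex1} for the remaining $k$, this gives $\sum_p\sum_{k\ge3}N(p^k)p^{-k}<\infty$.

Let $N_2(n)=\sum_{d^2\mid n}d$ count the solutions of level at most $2$, so that $\sum_{n\le y}N_2(n)=\frac12y\log y+O(y)$. By Theorem \ref{rep}, $N(p^k)=N_2(p^k)$ for $k\le2$ and $N(p^k)>N_2(p^k)$ for $k\ge3$. Write $N$ as a Dirichlet convolution $N_2*e$. By Example \ref{ex2} the Euler factors of $e$ are
\[1+(1-p^{-s})(1-p^{1-2s})\sum_{k\ge3}\big(N(p^k)-N_2(p^k)\big)p^{-ks}.\]
Hence $\sum|e(n)|/n<\infty$ and $\sum e(n)/n=C>1$. Both claims follow by dominated convergence.
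\end{proof}

Two questions remain open. For a fixed prime $p$ we have only shown that the limit points of $(k-\log_pN(p^k))/k^{2/3}$ lie in $[\frac38,\frac32]$. We expect the limit to be $\frac32$, but the argument of Section \ref{s:large} does not apply to fixed $p$. Also, Theorem \ref{mass} is exact only as a weighted count, and we do not have a closed formula for $N(n)$ itself.

\end{document}
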